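\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\Ric{{\mathcal R}}
\def\tr{{\mathrm{Tr}}}

\title[Closed-loop oligopoly and price impact games]{Closed-loop equilibria of oligopoly and price impact games without symmetry or smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that closed-loop Nash equilibria exist in a class of linear-quadratic stochastic differential games which contains the standard models of oligopoly with adjustment costs and of trading with price impact. The players may be arbitrarily asymmetric, their costs are indefinite, and neither the interaction nor the horizon is assumed small. The main assumptions are that a player who holds nothing and does nothing pays nothing, and that the players cannot jointly extract unbounded profit. We show that the coupled Riccati system is then solvable on every time interval, with a bound independent of the terminal data, and that it has a stationary solution. In particular, an oligopoly with any monotone linear demand system has a globally stable Markov perfect equilibrium. Trading games have closed-loop equilibria for every level of price impact, and also under a liquidation constraint. The proof uses an inequality, akin to a rank-one formula of Lacker and Soret, which makes the equilibrium feedback monotone.
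\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Linear-quadratic differential games, going back to \cite{starr-ho}, are a basic model of competition over time. Two families have been especially influential. In \emph{oligopoly with adjustment costs}, firms pay to change their capacities or prices. In \emph{price impact games}, traders pay to change their inventories, and each trade moves the price faced by everyone. In both cases one is mainly interested in \emph{closed-loop} (or Markov perfect) equilibria, in which players observe and react to each other. These are what allow a firm to preempt its rivals, or a trader to punish another.

Closed-loop equilibria are described by coupled matrix Riccati equations, which may blow up in finite time and may have no stationary solution. Because the costs in these models are indefinite, it is not even clear a priori that a player's problem is bounded below once her opponents react to her. This leaves two basic questions:
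\begin{enumerate}
\item Does an oligopoly with adjustment costs have a Markov perfect equilibrium when the firms and the demand system are \emph{asymmetric}? Is the equilibrium stable?
\item Does a price impact game have a closed-loop equilibrium when the impact is \emph{not small}, when the traders differ, or when they must liquidate by a deadline?
\end{enumerate}
To our knowledge both have remained open. The existence results for (1) use symmetry to reduce the Riccati system to a few scalar equations; see \cite{reynolds87,driskill-mccafferty} for duopoly, \cite{reynolds91} for $n$ identical firms, and \cite{jun-vives} for a symmetric duopoly with differentiated goods. Regarding (2), the closed-loop liquidation game was studied numerically in \cite{carlin-lobo-viswanathan,carmona-yang}, whereas the existence theory of \cite{schied-zhang} concerns open-loop equilibria. The closest result is that of \cite{micheli-muhlekarbe-neuman}, where a stationary closed-loop equilibrium is constructed for identical traders and sufficiently small price impact.

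General results on coupled Riccati equations do not fill this gap. The classical ones are perturbative, or ask for a sufficiently stable drift, or for auxiliary equations to be solvable \cite{lukes,papavassilopoulos-medanic-cruz,freiling-jank-aboukandil}; the infinite-horizon problem is still described as largely open in \cite{velasevic-lanzetti-mazumdar}. A more recent line of work obtains estimates on long horizons by propagating a monotonicity property of the equilibrium \cite{cirant-redaelli,cirant-jackson-redaelli,redaelli}. It allows more general costs than ours, but the propagation relies on the interaction between any two players being weak.

In this article we answer (1) and (2) affirmatively, as special cases of results on a single class of games. We solve the Riccati system on every finite horizon (Theorem \ref{th:finite}), on the infinite horizon (Theorem \ref{th:stationary}), and under a terminal constraint (Theorem \ref{th:liquidation}). For oligopoly, the only conditions on demand are that it be monotone and that each firm's own demand slope down. The equilibrium is globally stable, and for single-product firms we bound its speed of adjustment independently of the number of firms (Corollary \ref{co:oligopoly}). For trading games, we allow heterogeneous traders and any combination of temporary, permanent and transient impact (Corollary \ref{co:trading}).

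Our key inequality is akin to a formula of Lacker and Soret \cite{lacker-soret}, who solved a flocking game on transitive graphs. They found that the matrix $F^i$ of player $i$'s value function is determined by its own $i^{\text{th}}$ row. Precisely, if $P$ is the matrix formed by these rows, then
\begin{equation}\label{intro:rankone}
F^i = \frac{P^\top e_i e_i^\top P}{P_{ii}},
\end{equation}
and so the $n$ Riccati equations collapse to one equation for $P$. The identity \eqref{intro:rankone} fails in the games considered here, but it survives as an \emph{inequality}, and this needs no symmetry. The reason is that a player with no position can stay out of the market at no cost. The sum of the $F^i$ is bounded from below by the value of the cartel. Together, these two facts control every $F^i$ in terms of $P$, and they force $P$ to be monotone up to a bounded error, however strong the interaction.

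The main difficulty is then to bound $P$ itself. We do this by letting one player close her position at a constant rate. Her cost depends on the reaction of the others, which is governed by the very matrix we wish to bound. Monotonicity of $P$ and dissipation of the total value show that this cost grows only like the \emph{square root} of the size of the solution, and this closes the estimate.

\section{Main results}

This section states the results; all proofs come later. We describe the game in Section \ref{se:setup}, give the three existence theorems in Section \ref{se:equilibrium}, and apply them in Section \ref{se:examples}. Section \ref{se:comments} discusses their scope.

\subsection{The model setup.}\label{se:setup}

There are $n$ players. Player $i$ has a \emph{position} $x_i \in \R^{d_i}$ and chooses its rate of change $u_i \in \R^{d_i}$. We write $x=(x_1,\ldots,x_n)$ and $u=(u_1,\ldots,u_n)$, both in $\R^d$ with $d=\sum_i d_i$. For $v \in \R^d$ we write $v_i$ for the $i^{\text{th}}$ block and $v_{-i}$ for the others. There is also a \emph{public state} $y \in \R^k$, where $k=0$ is allowed, and the full state is $z=(x,y)$. It evolves according to
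\begin{equation}\label{def:dynamics}
dZ(t) = \big(AZ(t)+Bu(t)\big)dt + \sigma\, dW(t), \qquad B = \begin{pmatrix} I_d \\ 0 \end{pmatrix}.
\end{equation}
Here the first $d$ rows of $A$ are zero, $\sigma$ is any constant matrix, and $W$ is a Brownian motion. Let $E_i : \R^{d_i} \to \R^d$ be the inclusion of the $i^{\text{th}}$ block, and let $B_i=BE_i$. We write $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. A matrix is \emph{Hurwitz} if its eigenvalues have negative real parts.

The running cost of player $i$ is
\begin{equation}\label{def:cost}
\ell_i(z,u) := u_i \cdot (Ru)_i + 2u_i \cdot (Sz)_i + 2x_i \cdot (Lz)_i .
\end{equation}
The matrices $S,L \in \R^{d \times (d+k)}$ are arbitrary. The matrix $R \in \R^{d\times d}$ is symmetric and positive semidefinite, and its diagonal blocks $R_{ii}$ are positive definite. The essential feature of \eqref{def:cost} is that $\ell_i=0$ whenever $x_i=u_i=0$. Given a discount rate $\rho \ge 0$ and symmetric matrices $G=(G^1,\ldots,G^n)$, player $i$ minimizes, from time $t$ onward,
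\[
J_i := \E\left[\int_t^T e^{-\rho(s-t)}\ell_i(Z(s),u(s))\,ds + e^{-\rho(T-t)} Z(T)^\top G^i Z(T)\right].
\]
If $T=\infty$, the terminal term is omitted.

\begin{remark}\label{re:normalform}
Several apparent extensions fit this form. Affine terms are handled by giving $y$ a constant coordinate. If the drift of $y$ contains a term $B'u$, we replace $y$ by $y-B'x$. If positions depreciate, we take $u_i$ to be net rather than gross investment.
\end{remark}

We make one assumption, which concerns only the total cost $\ell := \sum_i \ell_i$.

\begin{assumptionA}
There are $\kappa \ge 0$ and a symmetric matrix $\Pi$, with $z^\top \Pi z \le 0$ whenever $x=0$, such that for all $(z,u)$,
\[
\D(z,u) := \ell(z,u) + 2z^\top \Pi (Az+Bu) - \rho\, z^\top \Pi z \ \ge\ \kappa |z|^2 .
\]
\end{assumptionA}

This is the dissipation inequality of Willems \cite{willems} for the problem of a cartel which controls all of $u$. Integrating it along a noiseless path shows that the cartel's cost is at least $z^\top\Pi z$, provided its terminal cost is. In a trading model, it expresses the absence of price manipulation, in the spirit of \cite{huberman-stanzl}.

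\begin{definition}\label{def:Nash}
Let $K(\cdot)$ be a continuous function with values in $\R^{d \times (d+k)}$, and suppose each player $j \neq i$ uses the feedback $u_j=-(KZ)_j$. A progressively measurable control $u_i$ is \emph{admissible} if
\[
\E\int_t^T e^{-\rho s}\big(|u_i(s)|^2+|Z(s)|^2\big)ds < \infty .
\]
We call $K$ a \emph{Markovian Nash equilibrium} if, for every $i$ and every initial time and state, the control $u_i=-(KZ)_i$ is admissible and minimizes $J_i$ among admissible controls. It is \emph{stationary} if $T=\infty$ and $K$ is constant.
\end{definition}

Since the initial time and state are arbitrary, such an equilibrium is subgame perfect.

\subsection{The equilibrium.}\label{se:equilibrium}

We look for value functions with quadratic part $z^\top F^i z$. For a tuple $F=(F^1,\ldots,F^n)$ of symmetric matrices, set $|F|:=\max_i\|F^i\|$. Define $P=P(F)$ and $K=K(F)$ in $\R^{d\times(d+k)}$ by
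\begin{equation}\label{def:PK}
(Pz)_i := B_i^\top F^i z, \qquad K := \bar R^{-1}(P+S), \qquad \bar R := \tfrac12\big(R+\mathrm{diag}(R_{11},\ldots,R_{nn})\big).
\end{equation}
Note that $\bar R$ is symmetric and positive definite, even if $R$ is singular. Define symmetric matrices $\Ric^i(F)$ by
\[
z^\top \Ric^i(F) z := \ell_i(z,-Kz) + 2z^\top F^i(A-BK)z - \rho\, z^\top F^i z .
\]
The map $\Ric=(\Ric^1,\ldots,\Ric^n)$ is a polynomial of degree two, and the Riccati system of the game is
\begin{equation}\label{def:Riccati}
\dot F(t) + \Ric(F(t)) = 0 .
\end{equation}
We will solve it within the closed convex set
\[
\C := \Big\{F : \ z^\top F^i z \le 0 \text{ whenever } x_i=0, \text{ for each } i, \ \text{ and } \ \sum_{i=1}^n F^i \succeq \Pi \Big\}.
\]
This set is nonempty. Indeed, in block notation it contains the tuple given by $z^\top F^i z = x_i\cdot(\Pi_{xx}x+2\Pi_{xy}y)_i$, because $\Pi_{yy}\preceq 0$. In our examples $\Pi \preceq 0$, so $\C$ also contains the terminal costs $g_i|x_i|^2$ for any $g_i \ge 0$.

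Our first result covers all finite horizons.

\begin{theorem}[Equilibrium on finite horizons]\label{th:finite}
Suppose Assumption A holds. For every $T<\infty$ and $G \in \C$, the system \eqref{def:Riccati} has a unique solution on $(-\infty,T]$ with $F(T)=G$. It takes values in $\C$, and
\begin{equation}\label{universal}
|F(t)| \le \frac{C}{1 \wedge (T-t)}, \qquad t<T,
\end{equation}
where $C$ depends on neither $T$ nor $G$. The feedback $K(F(t))$ is a Markovian Nash equilibrium.
\end{theorem}

The proof is in Section \ref{se:finite}. The bound \eqref{universal} is uniform over the unbounded set $\C$, and this is what lets us pass to the infinite horizon.

\begin{theorem}[Stationary equilibrium]\label{th:stationary}
Suppose Assumption A holds. Then there exists $F \in \C$ with $\Ric(F)=0$. Suppose also that $\kappa>0$, and that $\rho>0$ or $\sigma=0$. Then, for every such $F$, the matrix $A-BK(F)-\frac{\rho}{2}I$ is Hurwitz, and $K(F)$ is a stationary Markovian Nash equilibrium.
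\end{theorem}

We turn next to the \emph{liquidation game}. Here $k=0$, $\sigma=0$, $T<\infty$, and there is no terminal cost. Instead, a control $u_i$ is admissible if it is square integrable and $x_i(T)=0$. Definition \ref{def:Nash} is otherwise unchanged, except that $K$ is only defined for $t<T$.

\begin{theorem}[Equilibrium with a liquidation constraint]\label{th:liquidation}
Suppose Assumption A holds. For every $T$, the liquidation game has a Markovian Nash equilibrium $K$, and $(T-t)K(t) \to I$ as $t \uparrow T$. After any admissible deviation by one player, the controls of the others remain square integrable and their positions still vanish at time $T$.
\end{theorem}

\subsection{Examples.}\label{se:examples}

In both examples, $A_0$ denotes a square matrix such that $A_0-\frac\rho2 I$ is Hurwitz. It drives an exogenous factor, and when $\rho>0$ this factor may have a constant coordinate.

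\subsubsection{Oligopoly with adjustment costs.}
Let $\rho>0$, and let the demand and cost shocks follow $dY=A_0Y\,dt+\sigma_0\,dW$. Firm $i$ has $d_i$ products and running cost
\begin{equation}\label{def:oligopoly}
\ell_i = (u_i+\delta_ix_i)^\top R_{ii}(u_i+\delta_ix_i) - 2x_i\cdot(\Theta y-Hx)_i .
\end{equation}
The matrix $R$ is block diagonal and positive definite, the scalars $\delta_i \ge 0$ are depreciation rates, and $\Theta$ is arbitrary. Under quantity competition, $x_i$ is output and $(\Theta y-Hx)_i$ is price less unit cost. Under price competition, $x_i$ is the margin and $(\Theta y-Hx)_i$ is demand. We assume
\begin{equation}\label{def:demand}
H+H^\top \succeq 0, \qquad H_{ii}+H_{ii}^\top \succ 0 \quad \text{for each } i.
\end{equation}
This is the law of demand. It allows homogeneous goods and any mixture of substitutes and complements, and $H$ need not be symmetric.

\begin{corollary}[Asymmetric oligopoly]\label{co:oligopoly}
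Suppose \eqref{def:demand} holds.
\begin{enumerate}[(i)]
\item The game \eqref{def:oligopoly} has a Markovian Nash equilibrium on every finite horizon, with $G=0$. It also has a stationary one, $u=-K_0x-K_1y$.
\item The stationary equilibrium satisfies $RK_0+K_0^\top R \succ 0$. Hence, any two equilibrium paths driven by the same shocks approach each other exponentially fast. If $Y$ is constant and positions are noiseless, then $X(t)$ converges to a unique steady state.
\item Suppose $d_i=1$ and $\delta_i=0$ for all $i$, and choose units so that $R=I$. Let $\Pi_0 \succeq 0$ solve $\Pi_0^2+\rho\Pi_0=H+H^\top$. Then
\[
K_0+K_0^\top \succeq \Pi_0, \qquad \|K_0\| \le \max\big\{\rho,\ 22\,\|H\|^{1/2}\big\}.
\]
\end{enumerate}
\end{corollary}

The matrix $\Pi_0$ is the feedback gain of the cartel, so (iii) says that competing firms adjust at least half as fast as the cartel, in the sense of quadratic forms. Neither bound involves $n$. Taking $H=\frac12 I-\alpha A_{\mathsf G}$, with $A_{\mathsf G}$ the adjacency matrix of a graph, gives a dynamic version of the network game of \cite{ballester-calvo-zenou}. The corollary applies to any graph, sparse or dense, such that $\alpha A_{\mathsf G} \preceq \frac12 I$.

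\subsubsection{Trading with price impact.}
Let $x_i \in \R$ be the inventory of trader $i$, and write $\bar x=\sum_j x_j$ and $\bar u=\sum_j u_j$. The running cost is
\begin{equation}\label{def:trading}
\ell_i = u_i\,(\lambda \bar u+\gamma \bar x+\zeta) + \phi_i x_i^2 - x_i(\Theta\mu)_i ,
\end{equation}
where
\[
d\zeta=(-\beta\zeta+\eta\bar u)\,dt, \qquad d\mu=A_0\mu\,dt+\sigma_0\,dW.
\]
Here $\lambda>0$ measures temporary impact and $\gamma\ge0$ permanent impact. The process $\zeta$ is transient impact, with $\beta \ge 0$ and $\eta>0$. The constant $\phi_i \ge 0$ is trader $i$'s risk aversion, and $(\Theta\mu)_i$ is the return she expects. Either of $\zeta$ and $\mu$ may be omitted. By Remark \ref{re:normalform}, this game has the form of Section \ref{se:setup}, with $y=(\zeta-\eta\bar x,\mu)$ and with every entry of $R$ equal to $\lambda$.

\begin{corollary}[Price impact games]\label{co:trading}
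{\ }
\begin{enumerate}[(i)]
\item Suppose $\rho>0$ and $\phi_i>0$ for all $i$. Then the game \eqref{def:trading} has a stationary Markovian Nash equilibrium. It also has a Markovian Nash equilibrium on every finite horizon, for any terminal costs $g_ix_i^2$ with $g_i \ge 0$.
\item Suppose $\zeta$ and $\mu$ are omitted. Then the liquidation game has a Markovian Nash equilibrium for all $T<\infty$, $\rho \ge 0$ and $\phi_1,\ldots,\phi_n \ge 0$.
\end{enumerate}
\end{corollary}

The model of \cite{micheli-muhlekarbe-neuman} is the case of (i) with identical traders, $\gamma=0$, and no $\zeta$. We thus remove their restriction to small $\lambda$. The game of \cite{carlin-lobo-viswanathan} is the case of (ii) with $\rho=0$ and $\phi_i=0$.

\subsection{Comments on the scope of the results.}\label{se:comments}

Our results concern existence. We do not claim that the stationary equilibrium is unique, or that the finite-horizon equilibria converge to it. Assumption A cannot simply be dropped, as the case $n=1$ shows, but we do not claim that it is necessary. The constant in \eqref{universal} may depend on $n$; our only bounds which are free of $n$ are those of Corollary \ref{co:oligopoly}(iii). As is usual in linear-quadratic models, prices and quantities are not constrained in sign. Finally, the form \eqref{def:cost} excludes adjustment costs which a firm pays when only its rivals move, as in the mixed price and quantity cases of \cite{jun-vives}.

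\medskip
\noindent\textbf{Organization of the rest of the paper.} Section \ref{se:analysis} contains the a priori estimates for the Riccati system, on which everything else rests. Theorems \ref{th:finite}, \ref{th:stationary} and \ref{th:liquidation} are proven in Sections \ref{se:finite}, \ref{se:stationary} and \ref{se:liquidation}, respectively. Section \ref{se:exampleproofs} treats the two examples.

\section{Analysis of the Riccati system}\label{se:analysis}

Assumption A is in force throughout this section. Constants $c,C>0$ may change from line to line, and they depend only on $(n,A,R,S,L,\rho,\Pi)$ and the dimensions. For a tuple $F$ we write
\[
U := \sum_{i=1}^n F^i-\Pi, \qquad P_{ii} := B_i^\top F^i B_i .
\]

\subsection{Two identities.}

Let $F$ solve \eqref{def:Riccati} on an interval, and let $K=K(F(s))$. By an \emph{$i$-path} we mean a solution of the noiseless dynamics in which only player $i$ deviates from the feedback $K$. That is,
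\[
\dot z = Az+Bu, \qquad u=u^*+E_iw, \qquad u^*:=-Kz,
\]
for some locally square integrable function $w$. Prescribing $u_i$ and the initial state determines an $i$-path through a linear ODE, and then $w=u_i+(Kz)_i$.

\begin{lemma}\label{le:identities}
Along any $i$-path, for almost every $s$,
\begin{align}
\frac{d}{ds}\big(z^\top F^i z\big) - \rho\, z^\top F^i z + \ell_i(z,u) &= w^\top R_{ii} w, \label{id:own}\\
\frac{d}{ds}\big(z^\top U z\big) - \rho\, z^\top U z + \D(z,u^*) &= 2z^\top U B_i w. \label{id:total}
\end{align}
\end{lemma}

\begin{proof}
For each $j$, the equation \eqref{def:Riccati} and the definition of $\Ric^j$ give
\begin{equation}\label{pf:id1}
\frac{d}{ds}\big(z^\top F^j z\big) - \rho\, z^\top F^j z + \ell_j(z,u^*) = 2z^\top F^j B_i w .
\end{equation}
For $j=i$ the right-hand side is $2w\cdot(Pz)_i$. Expanding \eqref{def:cost}, we find
\[
\ell_i(z,u)-\ell_i(z,u^*) = 2w\cdot(\bar Ru^*+Sz)_i + w^\top R_{ii}w .
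\]
Since $\bar Ru^*+Sz+Pz=0$ by \eqref{def:PK}, adding these two equations yields \eqref{id:own}. To get \eqref{id:total}, sum \eqref{pf:id1} over $j$ and subtract
\[
\frac{d}{ds}\big(z^\top\Pi z\big)=2z^\top\Pi(Az+Bu^*)+2z^\top\Pi B_iw. \qedhere
\]
\end{proof}

\subsection{Invariance and monotonicity.}

The set $\C$ is preserved by the backward flow.

\begin{lemma}\label{le:invariance}
If $F$ solves \eqref{def:Riccati} on $[t,T]$ and $F(T) \in \C$, then $F(t)\in\C$.
\end{lemma}

\begin{proof}
Start at time $t$ from a state with $x_i=0$, and take the $i$-path with $u_i\equiv0$. Then $x_i \equiv 0$ and $\ell_i \equiv 0$. By \eqref{id:own}, the function $e^{-\rho s}z^\top F^i z$ is nondecreasing. It is nonpositive at time $T$, and therefore also at time $t$.

Next, start from any state and take $w\equiv0$. By \eqref{id:total} and $\D\ge0$, the function $e^{-\rho s}z^\top Uz$ is nonincreasing. It is nonnegative at time $T$, so $U(t)\succeq0$.
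\end{proof}

The following purely algebraic lemma is our substitute for \eqref{intro:rankone}.

\begin{lemma}\label{le:monotone}
Let $F\in\C$. For every $i$ and $z=(x,y)$,
\begin{equation}\label{ineq:row}
z^\top F^i z \le 2x_i\cdot(Pz)_i - x_i^\top P_{ii}x_i, \qquad P_{ii} \succeq B_i^\top\Big(\sum_{j=1}^nF^j\Big)B_i .
\end{equation}
Consequently,
\begin{equation}\label{ineq:monotone}
2x\cdot Pz \ \ge\ \sum_{i=1}^n z^\top F^i z + \sum_{i=1}^n x_i^\top P_{ii}x_i \ \ge\ z^\top Uz - C|z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In the state $z-B_ix_i$, player $i$'s position is zero. Thus $(z-B_ix_i)^\top F^i(z-B_ix_i)\le0$, and expanding gives the first claim of \eqref{ineq:row}. For $j\neq i$, player $j$'s position is zero in any state in the range of $B_i$. Hence $B_i^\top F^jB_i\preceq0$, which gives the second claim. Summing the first claim over $i$ yields the first inequality of \eqref{ineq:monotone}. The last inequality follows from $P_{ii}\succeq B_i^\top\Pi B_i$.
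\end{proof}

\begin{remark}
If $d_i=1$ and $P_{ii}>0$, then the right-hand side of the first inequality of \eqref{ineq:row} is at most $(Pz)_i^2/P_{ii}$. This is exactly \eqref{intro:rankone}, with $\preceq$ in place of equality.
\end{remark}

\subsection{The main estimate.}

We now bound the solution at time $t$ by the square root of its size on a later interval.

\begin{proposition}\label{pr:main}
There is a constant $C_0$ with the following property. Let $h\in(0,1]$ and $M \ge 1/h$. Suppose $F$ solves \eqref{def:Riccati} on $[t,t+h]$, with $F(s)\in\C$ and $|F(s)|\le M$ on this interval. Then
\[
|F(t)| \le C_0\sqrt{M/h}.
\]
\end{proposition}

\begin{proof}
Fix $i$ and an initial state with $|z(t)|=1$. Consider the $i$-path with constant control $u_i\equiv-x_i(t)/h$, so that $x_i(t+h)=0$. All integrals below are over $[t,t+h]$. Set
\[
\omega := \Big(\int|w|^2\Big)^{1/2}, \qquad a := 1+\sqrt h\,\omega, \qquad q := \sqrt{hM} \ge 1 .
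\]
We have no a priori bound on $\omega$. It will be absorbed at the end by the right-hand side of \eqref{id:own}.

\medskip
\noindent\textbf{Step 1.} We first bound the state. Let $e:=x^\top\bar Rx+|y|^2$, which is comparable to $|z|^2$. We have $|\dot y|\le C|z|$ and
\[
\bar R\dot x=-(P+S)z+\bar RE_iw .
\]
Since $\bar R$ is symmetric, \eqref{ineq:monotone} gives
\begin{equation}\label{pf:energy}
\dot e + z^\top Uz \le Ce + C\sqrt e\,|w| .
\end{equation}
Note that $M$ does not appear here. Because $U\succeq0$ and $\int|w|\le\sqrt h\,\omega$, Gronwall's inequality yields $\sup\sqrt e\le Ca$. Integrating \eqref{pf:energy} then shows that
\begin{equation}\label{pf:step1}
\sup_{[t,t+h]}|z|^2 + \int z^\top Uz \le Ca^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We next bound the reaction of the other players. Since $0\preceq U\preceq CM I$, we have $|Uz|^2\le CM\,z^\top Uz$. Integrate \eqref{id:total} and discard the nonnegative term at time $t+h$. By Cauchy--Schwarz and \eqref{pf:step1},
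\[
\int\D(z,u^*) \le CM+\rho\int z^\top Uz+2\int|Uz||w| \le C\big(M+a^2+\sqrt M\,a\,\omega\big).
\]
Now $a^2\le2+2\omega^2$, and
\[
\sqrt M\,a\,\omega=\sqrt M\,\omega+q\omega^2\le M+2q\omega^2 .
\]
Hence $\int\D(z,u^*)\le C(M+q\omega^2)$.

The quadratic form $\D$ is nonnegative, so $|\nabla_u\D|^2\le C\D$. Moreover, $\nabla_u\D(z,u^*)$ is the sum of $2Ru^*$ and a fixed linear function of $z$. Therefore $|Ru^*|^2\le C(\D(z,u^*)+|z|^2)$. Recalling that $u=u^*+E_iw$, and using \eqref{pf:step1} again, we obtain
\begin{equation}\label{pf:step2}
\int\big(|Ru|^2+|z|^2\big)\le C\big(M+q\omega^2\big).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We can now bound the cost of the deviation. The form \eqref{def:cost} implies
\[
|\ell_i(z,u)|\le C\big(|u_i|+|x_i|\big)\big(|Ru|+|z|\big).
\]
Along our path, $\int(|u_i|^2+|x_i|^2)\le 1/h+h\le2/h$. By Cauchy--Schwarz and \eqref{pf:step2},
\[
\int|\ell_i(z,u)|\le Ch^{-1/2}\big(\sqrt M+\sqrt q\,\omega\big).
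\]
Multiply \eqref{id:own} by $e^{-\rho(s-t)}$, which lies in $[e^{-\rho},1]$, and integrate. The value of $z^\top F^iz$ at time $t+h$ is nonpositive, because $x_i(t+h)=0$ and $F(t+h)\in\C$. Since $R_{ii}\succ0$, we find
\[
z(t)^\top F^i(t)z(t) \le C\sqrt{M/h}+C\sqrt{q/h}\,\omega-c\,\omega^2 \le C\sqrt{M/h}+Cq/h .
\]
But $q/h=\sqrt{M/h}$. As $i$ and the unit vector $z(t)$ were arbitrary, we have shown that $F^i(t)\preceq C\sqrt{M/h}\,I$ for every $i$.

\medskip
\noindent\textbf{Step 4.} Finally, $F^i(t)\succeq\Pi-\sum_{j\neq i}F^j(t)$ because $F(t)\in\C$. Since $M/h\ge1$, Step 3 gives the matching lower bound $F^i(t)\succeq-C\sqrt{M/h}\,I$.
\end{proof}

\section{Finite horizons: Proof of Theorem \ref{th:finite}}\label{se:finite}

\subsection{Global solvability.}

As $\Ric$ is a polynomial, there is a unique solution with $F(T)=G$ on a maximal interval $(t_0,T]$. It takes values in $\C$ by Lemma \ref{le:invariance}. Let $\psi(t):=1\wedge(T-t)$. Fix $t_1\in(t_0,T)$, and define the finite number
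\[
N := 1\vee\max_{t\in[t_1,T]}\psi(t)|F(t)| .
\]
Let $t\in[t_1,T)$ and $h:=\psi(t)/2$. Since $\psi$ is $1$-Lipschitz, we have $\psi\ge h$ on $[t,t+h]$, and so $|F|\le N/h$ there. Proposition \ref{pr:main} with $M=N/h$ gives $|F(t)|\le C_0\sqrt N/h$, or equivalently $\psi(t)|F(t)|\le2C_0\sqrt N$. It follows that $N\le1\vee2C_0\sqrt N$, and hence $N\le1\vee4C_0^2$.

This bound does not depend on $t_1$, $T$ or $G$. The solution therefore cannot blow up, so $t_0=-\infty$, and \eqref{universal} holds.

\subsection{Verification.}

Let the players $j\neq i$ use $K=K(F(s))$. Let $u_i$ be admissible, and set $w=u_i+(KZ)_i$. Apply It\^o's formula to $e^{-\rho(s-t)}Z^\top F^iZ$. The drift is computed as in \eqref{id:own}, with an additional trace term. The stochastic integral is a martingale, because $\E\int_t^T|Z|^2ds<\infty$. Starting from $Z(t)=z$, we get
\begin{equation}\label{pf:verification}
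J_i = z^\top F^i(t)z+\int_t^Te^{-\rho(s-t)}\,\tr\big(\sigma^\top F^i(s)\sigma\big)ds+\E\int_t^Te^{-\rho(s-t)}w^\top R_{ii}w\,ds .
\end{equation}
Only the last term depends on the control. It is minimized by $w\equiv0$, which is admissible since $K$ is bounded on $[t,T]$. This completes the proof. \qed

\section{The infinite horizon: Proof of Theorem \ref{th:stationary}}\label{se:stationary}

\subsection{A stationary solution.}

We use the classical device of obtaining a rest point as a limit of periodic orbits. For $\tau\ge0$ and $G\in\C$, let $\Phi_\tau(G):=F(T-\tau)$, where $F$ is the solution from Theorem \ref{th:finite}. Then $(\Phi_\tau)_{\tau\ge0}$ is a semigroup of continuous maps of $\C$ into itself.

Let $\tau\in(0,1]$. By \eqref{universal}, the map $\Phi_\tau$ sends $\C$ into $\C\cap\{|F|\le C/\tau\}$. This set is compact and convex, and it is nonempty because $\C$ is. By Brouwer's theorem, $\Phi_\tau$ has a fixed point $F_\tau \in \C$.

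The orbit of $F_\tau$ is periodic, so each of its points equals $\Phi_s(F_\tau)$ for some $s\ge1$. By \eqref{universal} again, the whole orbit lies in the ball $\{|F|\le C\}$, with $C$ independent of $\tau$. The map $\Ric$ is bounded and Lipschitz on this ball. Periodicity gives
\[
\int_0^\tau\Ric(\Phi_s(F_\tau))\,ds=0,
\]
and thus $|\Ric(F_\tau)|\le C'\tau$ for a constant $C'$. Any limit point $F$ of $F_\tau$ as $\tau\downarrow0$ belongs to $\C$ and satisfies $\Ric(F)=0$.

\subsection{Stability and verification.}

Now let $\kappa>0$, let $F\in\C$ be any zero of $\Ric$, and let $K=K(F)$. Along a solution of $\dot z=(A-BK)z$, the identity \eqref{id:total} and $U\succeq0$ imply
\[
\kappa\int_0^\infty e^{-\rho s}|z(s)|^2ds\le z(0)^\top Uz(0).
\]
This holds for every $z(0)$, so $\widetilde A:=A-BK-\frac\rho2I$ is Hurwitz. The equilibrium state process satisfies
\[
e^{-\rho s/2}Z(s)=e^{s\widetilde A}Z(0)+\int_0^se^{(s-r)\widetilde A}e^{-\rho r/2}\sigma\,dW(r).
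\]
Its second moment is integrable over $s\in[0,\infty)$ if $\rho>0$ or $\sigma=0$. Hence $w\equiv0$ is admissible.

For any admissible $u_i$, the integral defining $J_i$ converges absolutely, and $e^{-\rho T}\E|Z(T)|^2\to0$ along some sequence $T\to\infty$. Apply \eqref{pf:verification} to the constant solution $F$, with terminal cost $G=F$, and let $T\to\infty$ along this sequence. We obtain \eqref{pf:verification} with $T=\infty$, and so $w\equiv0$ is optimal. \qed

\section{The liquidation constraint: Proof of Theorem \ref{th:liquidation}}\label{se:liquidation}

In this section $z=x$, $A=0$ and $B=I$, and we write $\tau=T-t$. We construct a singular solution of \eqref{def:Riccati} near $T$, check that it lies in $\C$, and then continue it using Theorem \ref{th:finite}.

\subsection{A singular solution near the deadline.}

We use the unstable manifold theorem in the following form, which does not require hyperbolicity \cite{kelley}. Let $f$ be a smooth vector field with $f(0)=0$, and let $E^u$ be the invariant subspace of $Df(0)$ corresponding to the eigenvalues with positive real part. Then there is a $C^1$ manifold through $0$, tangent to $E^u$, whose points have orbits converging exponentially to $0$ as time tends to $-\infty$.

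Let $\mathcal Q$ be the homogeneous quadratic part of $\Ric$. Explicitly,
\[
x^\top\mathcal Q^i(F)x=v_i\cdot(Rv)_i-2x^\top F^iv, \qquad \text{where } \ v=\bar R^{-1}P(F)x .
\]
Define $F_0$ by $x^\top F_0^ix=x_i\cdot(Rx)_i$. Then $P(F_0)=\bar R$, so $v=x$ and $\mathcal Q(F_0)=-F_0$. Substituting $F=(F_0+\Delta)/\tau$ and $r=\log\tau$ turns \eqref{def:Riccati} into the autonomous system
\[
\frac{d\Delta}{dr}=F_0+\Delta+\tau^2\,\Ric\Big(\frac{F_0+\Delta}{\tau}\Big),\qquad \frac{d\tau}{dr}=\tau .
\]
The right-hand side is a polynomial in $(\Delta,\tau)$, and it vanishes at the origin because $F_0+\mathcal Q(F_0)=0$. The coordinate function $\tau$ is a left eigenvector of the linearization, with eigenvalue $1$. It therefore does not vanish identically on $E^u$, and the unstable manifold contains a point with $\tau>0$.

Along the backward orbit of this point, $\Delta=O(\tau^\epsilon)$ for some $\epsilon>0$, and we may assume $\epsilon<1/2$. We thus obtain a solution of \eqref{def:Riccati} on some interval $[T-\tau_0,T)$, with
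\begin{equation}\label{pf:singular}
|F(t)|=O(1/\tau),\qquad K(F(t))=\tau^{-1}I+O(\tau^{\epsilon-1}).
\end{equation}

\subsection{Behavior of the paths.}

In this subsection, constants may depend on the path. If no player deviates, then $v:=x/\tau$ satisfies $|\dot v|\le C\tau^{\epsilon-1}|v|$ by \eqref{pf:singular}. So $v$ is bounded, which means that $x=O(\tau)$ and the controls are bounded.

Suppose instead that player $i$ uses an admissible control. By Cauchy--Schwarz, $|x_i|=o(\sqrt\tau)$. Now let $v:=x_{-i}/\tau$. By \eqref{pf:singular},
\[
|\dot v|\le C\tau^{\epsilon-2}|x|\le C\tau^{\epsilon-1}|v|+C\tau^{\epsilon-3/2}.
\]
Since $\tau^{\epsilon-1}$ is integrable, Gronwall's inequality gives $|v|\le C\tau^{\epsilon-1/2}$. Hence $x_{-i}=O(\tau^{\epsilon+1/2})$. Using \eqref{pf:singular} once more, we get $u_{-i}=O(\tau^{\epsilon-1/2})$, which is square integrable.

In both cases, all controls are square integrable and $|x|^2=o(\tau)$. Consequently,
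\begin{equation}\label{pf:vanish}
\lim_{t\uparrow T}x(t)^\top F^j(t)x(t)=0,\qquad j=1,\ldots,n .
\end{equation}

\subsection{Continuation and verification.}

The proof of Lemma \ref{le:invariance} uses two kinds of paths: those with $x_i\equiv0$, and those with $w\equiv0$. Both are covered by the previous subsection, so $x^\top F^ix$ and $x^\top Ux$ tend to zero along them as $t\uparrow T$. The same proof then shows that $F(t)\in\C$ for $t\in[T-\tau_0,T)$. Theorem \ref{th:finite}, applied with terminal time $T-\tau_0$, extends $F$ to $(-\infty,T)$.

Finally, let $u_i$ be admissible from time $t$. Integrating \eqref{id:own} and using \eqref{pf:vanish}, we obtain
\[
J_i=x(t)^\top F^i(t)x(t)+\int_t^Te^{-\rho(s-t)}w^\top R_{ii}w\,ds .
\]
The choice $w\equiv0$ is admissible, and it is therefore optimal. The remaining claims of the theorem follow from \eqref{pf:singular} and the previous subsection. \qed

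\section{Examples}\label{se:exampleproofs}

Let $\Sigma\succ0$ be the solution of the Lyapunov equation
\[
\big(A_0-\tfrac\rho2I\big)^\top\Sigma+\Sigma\big(A_0-\tfrac\rho2I\big)=-I .
\]

\subsection{Oligopoly: Proof of Corollary \ref{co:oligopoly}.}

\subsubsection{Existence: Proof of (i).}
Let $\delta:=\mathrm{diag}(\delta_1I,\ldots,\delta_nI)$, and note that $R\delta$ is symmetric and positive semidefinite. The cost \eqref{def:oligopoly} has the form \eqref{def:cost}, with $Sz=R\delta x$. For $m>0$, define
\[
z^\top\Pi z:=-\tfrac\rho2\,x^\top Rx-m\,y^\top\Sigma y .
\]
Writing $v=u+\delta x$, we compute
\begin{align*}
\D(z,u) &= v^\top Rv+2x^\top Hx-2x^\top\Theta y-\rho\,x^\top R(v-\delta x)+\tfrac{\rho^2}{2}x^\top Rx+m|y|^2\\
&\ge \tfrac{\rho^2}{4}\,x^\top Rx-2x^\top\Theta y+m|y|^2 .
\end{align*}
For large $m$, Assumption A holds with $\kappa>0$. Since $\Pi\preceq0$, we have $0\in\C$, and Theorems \ref{th:finite} and \ref{th:stationary} apply.

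\subsubsection{Stability: Proof of (ii).}
Let $F\in\C$ be the stationary solution. Let $P_0$ be the block of $P$ acting on $x$, so that $RK_0=P_0+R\delta$, and let $V:=B^\top(\sum_iF^i)B$. From now on we consider noiseless paths with $y(0)=0$, along which $y\equiv0$. Take $w\equiv0$ in \eqref{id:own}, sum over $i$, and integrate. Since $e^{-\rho s}|z(s)|^2\to0$ by Theorem \ref{th:stationary}, we get
\begin{equation}\label{pf:V}
x(0)^\top Vx(0)=\int_0^\infty e^{-\rho s}\big[(u+\delta x)^\top R(u+\delta x)+2x^\top Hx\big]ds .
\end{equation}
The integrand is nonnegative by \eqref{def:demand}, so $V\succeq0$. If $x(0)$ is nonzero and supported on a single block, then the integrand is strictly positive near $s=0$. Thus the diagonal blocks of $V$ are positive definite, and by \eqref{ineq:row} so are the matrices $P_{ii}$. The first inequality of \eqref{ineq:monotone} now gives
\begin{equation}\label{pf:accretive}
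RK_0+K_0^\top R\ \succeq\ P_0+P_0^\top\ \succeq\ V+\mathrm{diag}(P_{11},\ldots,P_{nn})\ \succ\ 0 .
\end{equation}
Hence $x^\top Rx$ decays exponentially along $\dot x=-K_0x$. This is the equation for the difference of two equilibrium paths with the same shocks, and the claims follow.

\subsubsection{Bounds free of the number of firms: Proof of (iii).}
Now $R=I$ and $\delta=0$. The definition of $\Pi_0$ implies
\[
|u|^2+2x^\top Hx+2x^\top\Pi_0u-\rho\,x^\top\Pi_0x=|u+\Pi_0x|^2\ge0 .
\]
Multiply by $e^{-\rho s}$ and integrate along an equilibrium path. By \eqref{pf:V} we get $V\succeq\Pi_0$, and then \eqref{pf:accretive} gives $K_0+K_0^\top\succeq\Pi_0$.

For the upper bound, we may assume $\|K_0\|>\rho$. Summing the equations $\Ric^i(F)=0$ and restricting to $y=0$ yields
\[
K_0^\top K_0+H+H^\top=VK_0+K_0^\top V+\rho V .
\]
Thus $\|K_0\|^2\le(2\|K_0\|+\rho)\|V\|$, and so
\begin{equation}\label{pf:KV}
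\|K_0\|\le3\|V\| .
\end{equation}

To bound $V$, fix an initial position $\xi\in\R^n$ and a rate $\theta>0$. Let firm $i$ deviate to $x_i(s)=\xi_ie^{-\theta s}$. By \eqref{pf:accretive}, each principal submatrix of $K_0$ has positive definite symmetric part. The other positions therefore decay exponentially, and the deviation is admissible.

Let $p:=\theta+\rho$ and $\Gamma:=(pI+K_0)^{-1}$, and note that $\|\Gamma\|\le1/p\le1/\theta$. Writing a hat for the Laplace transform at $p$, we have
\[
\hat x=\Gamma(\xi+e_i\hat w), \qquad \hat x_i=\xi_i/(p+\theta).
\]
The vector $v=\Gamma e_i$ satisfies $\Gamma_{ii}=v^\top(pI+K_0)v\ge p|v|^2>0$. We may thus eliminate $\hat w$ to find
\[
(H\hat x)_i=(H\Gamma\xi)_i+b_i\Big(\frac{\xi_i}{p+\theta}-(\Gamma\xi)_i\Big),\qquad b_i:=\frac{(H\Gamma)_{ii}}{\Gamma_{ii}} .
\]
Since $|v|\ge1/(p+\|K_0\|)$, we also have
\[
|b_i|\le\frac{\|H\|}{p|v|}\le\|H\|\Big(1+\frac{\|K_0\|}{\theta}\Big).
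\]
The equilibrium cost of firm $i$ is at most the cost of this deviation, which is
\[
\frac{\theta^2}{2\theta+\rho}\,\xi_i^2+2\xi_i(H\hat x)_i .
\]
Sum over $i$ and use Cauchy--Schwarz to get
\[
\xi^\top V\xi\le\Big(\frac\theta2+\frac{2\|H\|}{\theta}+\frac{4\max_i|b_i|}{\theta}\Big)|\xi|^2\le\Big(\frac\theta2+\frac{6\|H\|}{\theta}+\frac{4\|H\|\|K_0\|}{\theta^2}\Big)|\xi|^2 .
\]
Choose $\theta=5\|H\|^{1/2}$. As $V\succeq0$, we obtain $\|V\|\le3.7\|H\|^{1/2}+0.16\|K_0\|$. Combined with \eqref{pf:KV}, this gives $0.52\|K_0\|\le11.1\|H\|^{1/2}$, and hence $\|K_0\|\le22\|H\|^{1/2}$. \qed

\subsection{Price impact: Proof of Corollary \ref{co:trading}.}

The matrix $R$ is symmetric and positive semidefinite, with $R_{ii}=\lambda>0$. For $m>0$, define
\[
z^\top\Pi z:=-\frac\gamma2\,\bar x^2-\frac{1}{2\eta}\,\zeta^2-m\,\mu^\top\Sigma\mu ,
\]
leaving out the term of any variable which is omitted from the model. Then $\Pi\preceq0$. In $\D$, the terms $\gamma\bar u\bar x$ and $\bar u\zeta$ of the total cost cancel, leaving
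\[
\D(z,u)=\lambda\bar u^2+\frac{\rho\gamma}{2}\,\bar x^2+\frac{2\beta+\rho}{2\eta}\,\zeta^2+\sum_{i=1}^n\phi_ix_i^2-x^\top\Theta\mu+m|\mu|^2 .
\]
In case (i), for large $m$ this is at least a positive multiple of $|x|^2+\zeta^2+|\mu|^2$, which is comparable to $|z|^2$. So Assumption A holds with $\kappa>0$, and Theorems \ref{th:finite} and \ref{th:stationary} apply. In case (ii), every remaining term of $\D$ is nonnegative. So Assumption A holds with $\kappa=0$, and Theorem \ref{th:liquidation} applies. \qed

\begin{thebibliography}{99}

\bibitem{ballester-calvo-zenou}
C.~Ballester, A.~Calv\'o-Armengol, and Y.~Zenou, \emph{Who's who in networks. Wanted: the key player}, Econometrica \textbf{74} (2006), 1403--1417.

\bibitem{carlin-lobo-viswanathan}
B.~I. Carlin, M.~S. Lobo, and S.~Viswanathan, \emph{Episodic liquidity crises: cooperative and predatory trading}, J. Finance \textbf{62} (2007), 2235--2274.

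\bibitem{carmona-yang}
R.~Carmona and J.~Yang, \emph{Predatory trading: a game on volatility and liquidity}, preprint, 2011.

\bibitem{cirant-jackson-redaelli}
M.~Cirant, J.~Jackson, and D.~F. Redaelli, \emph{A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.

\bibitem{cirant-redaelli}
M.~Cirant and D.~F. Redaelli, \emph{Some remarks on linear-quadratic closed-loop games with many players}, Dyn. Games Appl. \textbf{15} (2025).

\bibitem{driskill-mccafferty}
R.~A. Driskill and S.~McCafferty, \emph{Dynamic duopoly with adjustment costs: a differential game approach}, J. Econom. Theory \textbf{49} (1989), 324--338.

\bibitem{freiling-jank-aboukandil}
G.~Freiling, G.~Jank, and H.~Abou-Kandil, \emph{On global existence of solutions to coupled matrix Riccati equations in closed-loop Nash games}, IEEE Trans. Automat. Control \textbf{41} (1996), 264--269.

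\bibitem{huberman-stanzl}
G.~Huberman and W.~Stanzl, \emph{Price manipulation and quasi-arbitrage}, Econometrica \textbf{72} (2004), 1247--1275.

\bibitem{jun-vives}
B.~Jun and X.~Vives, \emph{Strategic incentives in dynamic duopoly}, J. Econom. Theory \textbf{116} (2004), 249--281.

\bibitem{kelley}
A.~Kelley, \emph{The stable, center-stable, center, center-unstable, unstable manifolds}, J. Differential Equations \textbf{3} (1967), 546--570.

\bibitem{lacker-soret}
D.~Lacker and A.~Soret, \emph{A case study on stochastic games on large graphs in mean field and sparse regimes}, Math. Oper. Res. \textbf{47} (2022), 1530--1565.

\bibitem{lukes}
D.~L. Lukes, \emph{Equilibrium feedback control in linear games with quadratic costs}, SIAM J. Control \textbf{9} (1971), 234--252.

\bibitem{micheli-muhlekarbe-neuman}
A.~Micheli, J.~Muhle-Karbe, and E.~Neuman, \emph{Closed-loop Nash competition for liquidity}, Math. Finance \textbf{33} (2023), 1082--1118.

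\bibitem{papavassilopoulos-medanic-cruz}
G.~P. Papavassilopoulos, J.~V. Medanic, and J.~B. Cruz, Jr., \emph{On the existence of Nash strategies and solutions to coupled Riccati equations in linear-quadratic games}, J. Optim. Theory Appl. \textbf{28} (1979), 49--76.

\bibitem{redaelli}
D.~F. Redaelli, \emph{Long-time and large-population limits of displacement monotone linear-quadratic Nash systems}, arXiv:2609.31091.

\bibitem{reynolds87}
S.~S. Reynolds, \emph{Capacity investment, preemption and commitment in an infinite horizon model}, Internat. Econom. Rev. \textbf{28} (1987), 69--88.

\bibitem{reynolds91}
S.~S. Reynolds, \emph{Dynamic oligopoly with capacity adjustment costs}, J. Econom. Dynam. Control \textbf{15} (1991), 491--514.

\bibitem{schied-zhang}
A.~Schied and T.~Zhang, \emph{A state-constrained differential game arising in optimal portfolio liquidation}, Math. Finance \textbf{27} (2017), 779--802.

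\bibitem{starr-ho}
A.~W. Starr and Y.~C. Ho, \emph{Nonzero-sum differential games}, J. Optim. Theory Appl. \textbf{3} (1969), 184--206.

\bibitem{velasevic-lanzetti-mazumdar}
B.~Velasevic, N.~Lanzetti, and E.~Mazumdar, \emph{Strategically robust multi-agent control}, arXiv:2611.16388.

\bibitem{willems}
J.~C. Willems, \emph{Least squares stationary optimal control and the algebraic Riccati equation}, IEEE Trans. Automat. Control \textbf{16} (1971), 621--634.

\end{thebibliography}

\end{document}
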